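\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Large sets without integral distances\\ in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} excluded distances, hyperbolic plane, Erd\H{o}s-type problems\\
\textbf{MSC:} 52C10, 51M10, 05C15, 42B20

\begin{abstract}
\noindent
Erd\H{o}s asked for the largest area of a subset of a Euclidean disc of radius $R$ in which no distance is a positive integer. We answer this question in the hyperbolic plane, where the disc has area about $\pi e^R$: the largest area is $\exp(R-\Theta(\sqrt R))$. More generally, for every $1$-separated set $D\subset[1,2R]$ of excluded distances and in every dimension, we determine the logarithm of the largest density up to constant factors. In the plane it is governed by the least $\ell$ such that $\ell$ intervals of length $\ell$ cover $D$, and in higher dimensions by the cardinality of $D$. The proofs combine simultaneous diophantine approximation with an entropy argument.
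\end{abstract}

\section{Introduction}

How much of a disc of radius $R$ can be filled by a set that has no integral distance? For the Euclidean plane this is a problem of Erd\H{o}s, see \cite[Problem 953]{Bloom}. It has a finite companion, in which one counts points whose mutual distances stay at least $\delta$ away from the integers. S\'ark\"ozy \cite{Sarkozy} found $R^{1/2-\varepsilon}$ such points when $\delta$ is small in terms of $\varepsilon$, and Konyagin \cite{Konyagin} proved that there are at most $O_\delta(R^{1/2})$. Thickening S\'ark\"ozy's points gives area of order $R^{1/2-\varepsilon}$, and to our knowledge an upper bound $O(R^{1/2})$ for the area has been announced by Chojecki. Goenka and Moore \cite{GM} recently treated the finite problem in $\RR^d$. Kurz and Mishkin \cite{KM} found the maximum volume when the number of connected components is prescribed in place of the radius. Densities of Euclidean sets that miss several distances are studied in \cite{Bourgain,Bukh,FKW,OV}.

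Several neighbouring problems have been carried over to hyperbolic space $\HH^d$. Eppstein \cite{Eppstein} proved there the theorem of Anning and Erd\H{o}s \cite{AE} that infinite sets with integral distances are collinear. Colourings of $\HH^2$ that exclude one distance are the subject of \cite{DG,Kloeckner,PP}, and Golubev \cite{Golubev} bounded the density of periodic sets that miss one distance. We have not found the hyperbolic case of Erd\H{o}s's question in the literature, and we know of no earlier nontrivial bound for it.

Here we solve this case in the plane, up to the constant in the second term of the exponent. Let $B_R$ be a closed ball of radius $R$ in $\HH^d$, with curvature $-1$. Let $M_d(R)$ be the supremum of the volumes of measurable subsets of $B_R$ in which no distance is a positive integer. We show that
\[
  e^{R-C\sqrt R}\le M_2(R)\le e^{R-c\sqrt R}
\]
for large $R$, with absolute constants $C,c>0$. Hence such a set can fill the disc up to a factor smaller than every power of its area. This is impossible in the Euclidean plane, and we prove that it is also impossible in $\HH^d$ for $d\ge3$.

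The reason is that a thin strip along a horocycle carries a sizeable part of the area of $B_R$, and in this strip the excluded distances become a nearly geometric sequence of horizontal differences. If the strip has thickness $e^{-\ell}$, then about $\ell$ consecutive distances can be removed together at the cost of a constant factor. The total loss is $\exp(-O(\ell+R/\ell))$. Most of the work lies in showing that no set, however it is arranged vertically, does better.

Section~\ref{sec:notation} fixes the model and reduces balls to horizontal slabs. Section~\ref{sec:finite} contains the basic construction and applies it to the finite problem. In Section~\ref{sec:bounds} we turn to measurable sets. Subsection~\ref{sub:one} studies the effect of a single excluded distance, and Subsection~\ref{sub:plane} proves the main theorem for arbitrary separated sets of distances. Subsection~\ref{sub:whole} deals with the whole plane and Subsection~\ref{sub:higher} with higher dimensions. Section~\ref{sec:conclusion} lists what remains open. An oscillatory integral estimate is proved in the Appendix.

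\section{Notation and first observations}\label{sec:notation}

We use the model $\HH^d=\{(x,y):x\in\RR^{d-1},\ y>0\}$ with volume element $y^{-d}\,dx\,dy$. Horizontal translations and the dilations $(x,y)\mapsto(tx,ty)$ are isometries. Put $s(r)=2\sinh(r/2)$. The distance $\rho$ between $(x,y)$ and $(x',y')$ is given by
\begin{equation}\label{eq:dist}
  s(\rho)^2\,yy'=|x-x'|^2+(y-y')^2 .
\end{equation}
In particular $\rho\ge|\log(y/y')|$. Since $s(r)=e^{r/2}(1-e^{-r})$, we have
\begin{equation}\label{eq:s}
  s(r+t)\ge e^{t/2}s(r)\quad(r,t\ge0),\qquad
  \tfrac12e^{r/2}\le s(r)\le e^{r/2}\quad(r\ge1).
\end{equation}
Also $s(r)\ge r$. We write $\vol$ for hyperbolic volume, $\lambda$ for Lebesgue measure, and $\|t\|$ for the distance from a real number $t$ to the nearest integer. The letters $c$ and $C$ denote positive constants that depend at most on $d$ and may change from line to line.

A set \emph{avoids} $D\subset(0,\infty)$ if none of its distances belongs to $D$. We call $D$ \emph{separated} if any two of its elements differ by at least $1$. Let $m_d(R,D)$ be the supremum of $\vol(A)/\vol(B_R)$ over all measurable $A\subset B_R$ that avoid $D$. For finite non-empty $D$ put
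\[
  h(D)=\min\{\ell\in\mathbb N:\ D\text{ is covered by $\ell$ closed intervals of length }\ell\},
\]
and let $h(\emptyset)=0$. Adding a point to $D$ raises $h(D)$ by at most $1$, and
\begin{equation}\label{eq:h}
  \sqrt n-1\le h(\{1,\dots,n\})\le\sqrt n+1 .
\end{equation}

We centre $B_R$ at $(0,1)$. By \eqref{eq:dist} it is then the set
\begin{equation}\label{eq:ball}
  |x|^2+y^2+1\le 2y\cosh R ,
\end{equation}
and its points satisfy $e^{-R}\le y\le e^R$ and $|x|^2\le e^Ry$. For $R\ge2$ its volume lies between $ce^{(d-1)R}$ and $Ce^{(d-1)R}$. For $d=2$ its area is $2\pi(\cosh R-1)\le\pi e^R$.

\begin{lemma}\label{lem:layers}
Let $R\ge2$.
\begin{itemize}
\item[(i)] $B_R$ contains an isometric copy of $\{|x|\le e^R/4\}\times[1,2]$.
\item[(ii)] $B_R$ is a union of Borel sets $L_0,L_1,\dots$, where $L_j$ is isometric to a subset of $[0,X_j]^{d-1}\times[1,2]$ with $X_j=3\cdot2^{-j/2}e^R$.
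\end{itemize}
\end{lemma}
\begin{proof}
If $|x|\le\frac12$ and $2e^{-R}\le y\le4e^{-R}$, then the left side of \eqref{eq:ball} is less than $2$ and the right side is greater than $2$. Dilating by $e^R/2$ gives (i). For (ii), let $L_j$ be the part of $B_R$ with $2^je^{-R}\le y<2^{j+1}e^{-R}$. After dilating it by $2^{-j}e^R$ we have $1\le y<2$ and $|x|\le2^{(1-j)/2}e^R$.
\end{proof}

In a thin strip, the hyperbolic distance is almost a function of the horizontal one.

\begin{lemma}\label{lem:thin}
Let $0<\delta\le\frac1{10}$ and $r\ge1$. Let $(x,y)$ and $(x',y')$ have distance $\rho$, where $1\le y,y'\le e^\delta$. Then
\begin{equation}\label{eq:thin}
  s(\rho)-2\delta\le|x-x'|\le e^\delta s(\rho),
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] If $|\rho-r|\le\delta$, then $\bigl||x-x'|-s(r)\bigr|\le4\delta s(r)$.
\item[(ii)] If $\bigl||x-x'|-s(r)\bigr|\le\delta s(r)$, then $|\rho-r|\le6\delta$.
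\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:dist} we have $|x-x'|\le s(\rho)\sqrt{yy'}\le|x-x'|+|y-y'|$. Since $|y-y'|\le2\delta$, this gives \eqref{eq:thin}. The derivative of $\log s(t)$ is $\frac12\coth(t/2)$. It is at least $\frac12$ everywhere, and at most $2$ for $t\ge0.9$. Recall that $s(r)\ge1$.

In case (i) we get $e^{-2\delta}\le s(\rho)/s(r)\le e^{2\delta}$. Hence $|x-x'|/s(r)$ lies between $1-4\delta$ and $e^{3\delta}\le1+4\delta$. In case (ii), \eqref{eq:thin} gives $e^{-3\delta}\le s(\rho)/s(r)\le e^{3\delta}$, so $|\rho-r|\le6\delta$.
\end{proof}

\section{Thin strips and finite point sets}\label{sec:finite}

In this section $d=2$. We want a single multiplier that moves the fractional parts of many lengths close to $\frac12$ at the same time. Kurz and Mishkin \cite{KM} obtain such a multiplier for the diagonals of a regular polygon from the Kronecker--Weyl theorem. We also need a bound on its size. For lacunary lengths this is provided by a classical nested interval argument. Its use for colouring distance graphs on the line is due to Katznelson \cite{Katznelson}.

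\begin{lemma}\label{lem:tune}
Let $t_1,\dots,t_n$ be positive numbers with $t_{k+1}\ge3t_k$. Then there is $\alpha\in(0,1/t_1)$ such that $\|\alpha t_k\|\ge\frac14$ for all $k$.
\end{lemma}
\begin{proof}
Let $J_1=[\frac1{4t_1},\frac3{4t_1}]$. If $J_k$ is a closed interval of length $1/(2t_k)$, then $t_{k+1}J_k$ has length at least $\frac32$. So it contains $[p+\frac14,p+\frac34]$ for some integer $p$, and we let $J_{k+1}\subset J_k$ be the preimage of this interval. Any $\alpha\in J_n$ has the required property.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $D\subset[1,\infty)$ be separated and covered by $b$ intervals of length $\ell>0$, and let $0<\delta\le e^{-\ell/2}/64$. Then $\RR\times[1,e^\delta]$ can be coloured with $512^b$ colours so that no two points of the same colour have a distance within $\delta$ of an element of $D$. The colour of $(x,y)$ is a step function of $x$.
\end{lemma}
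\begin{proof}
List the elements of $D$ in each of the $b$ intervals in increasing order, and distribute them cyclically among three classes. It suffices to handle each of the $3b$ classes with $8$ colours, since we can then take the product of these colourings.

Let $r_1<\dots<r_n$ be a class. Then $r_{k+1}\ge r_k+3$, so $s(r_{k+1})\ge3s(r_k)$ by \eqref{eq:s}. Apply Lemma~\ref{lem:tune} to $t_k=s(r_k)$. By \eqref{eq:s} the resulting $\alpha$ satisfies $\alpha s(r_k)\le2e^{\ell/2}$ for all $k$. Give $(x,y)$ the colour $\lfloor8\alpha x\rfloor\bmod8$. Two points of the same colour have $\|\alpha(x-x')\|<\frac18$. If the distance of two points is within $\delta$ of $r_k$, then Lemma~\ref{lem:thin}(i) gives
\[
  \|\alpha(x-x')\|\ge\|\alpha s(r_k)\|-4\delta\alpha s(r_k)\ge\tfrac14-8\delta e^{\ell/2}\ge\tfrac18 .
\]
So these two points have different colours.
\end{proof}

This is already enough for the finite problem. Let $N(R,\delta)$ be the largest number of points in $B_R\subset\HH^2$ such that $\|\dist(z,z')\|\ge\delta$ for any two distinct points $z,z'$ among them.

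\begin{theorem}\label{thm:finite}
For every $0<\delta<\frac12$,
\[
  1-\frac{13}{\log(1/\delta)}\le\liminf_{R\to\infty}\frac{\log N(R,\delta)}R
  \le\limsup_{R\to\infty}\frac{\log N(R,\delta)}R\le1-\frac1{20\log(1/\delta)} .
\]
\end{theorem}
\begin{proof}
The lower bound is negative unless $\delta\le64^{-2}$, so assume this. Put $\ell=2\log\frac1{64\delta}\ge\log\frac1\delta$. There are at least $e^R/8$ points $(x,1)$ with $x\in2\mathbb Z$ and $|x|\le e^R/4$. By Lemma~\ref{lem:layers}(i) they fit into a disc of radius $R$, and their mutual distances lie in $[1,2R]$. Apply Lemma~\ref{lem:strip} to $D=\{1,\dots,\lceil2R\rceil\}$ with $b=\lceil2R/\ell\rceil$, and keep the largest colour class. This shows $N(R,\delta)\ge\frac18e^R\,512^{-2R/\ell-1}$. The lower bound follows, since $2\log512<13$.

For the upper bound put $\varepsilon=\delta/7$, $q=\lceil1/\varepsilon\rceil$ and $W=\lceil2\log(6q)\rceil$. Then $W\le15\log\frac1\delta$. The disc is covered by $\lceil2R/\varepsilon\rceil$ strips $y_0\le y\le y_0e^\varepsilon$ with $y_0\ge e^{-R}$. Fix one of them and dilate it by $1/y_0$. Our points in this strip then satisfy $|x|<2e^R$. By \eqref{eq:thin}, their first coordinates differ by more than $\varepsilon$. Let $E$ be the set of these coordinates, and let $t\,\phi(t)$ be the largest number of points of $E$ in a half-open interval of length $t$. Clearly
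\begin{equation}\label{eq:cover}
  \phi(t')\le(1+t/t')\,\phi(t)\qquad(t,t'>0).
\end{equation}

Let $k$ be a positive integer, and cut a half-open interval of length $2s(k)$ into $2q$ equal pieces. By Lemma~\ref{lem:thin}(ii), the $i$th and the $(i+q)$th piece cannot both meet $E$, because $6\varepsilon<\delta$. Hence
\[
  \phi(2s(k))\le\tfrac12\phi(s(k)/q).
\]
Put $t_i=2s(iW)$ for $i\ge1$. By \eqref{eq:s} we have $s((i+1)W)/q\ge3t_i$, so \eqref{eq:cover} gives $\phi(t_{i+1})\le\frac12\cdot\frac43\,\phi(t_i)=\frac23\phi(t_i)$. Now take $i=\lfloor2R/W\rfloor$, so that $t_i\le2e^R$. Using \eqref{eq:cover} once more, we obtain
\[
  |E|\le6e^R\phi(t_i)=O_\delta\bigl(e^R(2/3)^{2R/W}\bigr).
\]
Summing over the strips completes the proof, since $2\log\frac32>\frac{15}{20}$.
\end{proof}

The upper bound in this proof rests on the margin $\delta$. A measurable set has no such margin, and it need not be concentrated in a thin strip.

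\section{Bounds for $m_d(R,D)$ and the order of $M_2(R)$}\label{sec:bounds}

Until Subsection~\ref{sub:higher} we keep $d=2$. We follow Bourgain \cite{Bourgain} in splitting a count of pairs into a coarse, an intermediate and a fine part. His pigeonhole argument for the $L^2$ energy would give only a density bound that is a power of $R$ here. We therefore pigeonhole the entropy across scales, a device familiar from \cite{Hochman,Tao}, and use positivity to control the intermediate part.

\subsection{One excluded distance}\label{sub:one}

For $r\ge1$ and $y,y'\in[1,2]$ put
\[
  \psi(y,y')=\sqrt{s(r)^2yy'-(y-y')^2}\ \le\ 2s(r).
\]
By \eqref{eq:dist}, the points $(x,y)$ and $(x+\psi(y,y'),y')$ have distance exactly $r$. For bounded real Borel functions $u,v$ of compact support on $\RR\times[1,2]$ define
\[
  \Lambda(u,v)=\int_1^2\!\!\int_1^2\!\!\int_\RR u(x,y)\,v\bigl(x+\psi(y,y'),y'\bigr)\,dx\,dy\,dy' .
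\]
All $L^p$ norms refer to Lebesgue measure. A dyadic interval is an interval of the form $[k2^i,(k+1)2^i)$ with $k,i\in\mathbb Z$. The next lemma, proved in the Appendix, says that $\Lambda$ hardly sees fine horizontal oscillations.

\begin{lemma}\label{lem:smooth}
There are absolute constants $r_0\ge1$ and $C_0$ with the following property. Let $r\ge r_0$ and $i\in\mathbb Z$. Suppose that for every $y$ the function $u(\cdot,y)$ has integral zero over each dyadic interval of length $2^i$. Then
\[
  |\Lambda(u,v)|,\ |\Lambda(v,u)|\le C_0\bigl(2^i/s(r)\bigr)^{1/5}\|u\|_2\|v\|_2 .
\]
\end{lemma}

Let $A\subset[0,2^m)\times[1,2]$ be a Borel set with indicator function $F$. For an integer $j\le m$, let $F_j(x,y)$ be the mean of $F(\cdot,y)$ over the dyadic interval of length $2^j$ that contains $x$. No averaging takes place in $y$. We show that an excluded distance forces these means to change substantially within a logarithmic number of scales.

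\begin{lemma}\label{lem:change}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that $\eta=2^{-m}\lambda(A)$ lies in $(0,\frac18]$ and that $A$ avoids a distance $r\ge r_0$. Let $j$ be the least integer with $2^j\ge4s(r)$, and assume $j\le m$. Then for every integer $W\ge C_1\log(1/\eta)$,
\[
  \|F_{j-W}-F_j\|_1>\lambda(A)/8 .
\]
\end{lemma}
\begin{proof}
Put $i=j-W$ and suppose that $\|F_i-F_j\|_1\le\lambda(A)/8$. Let $G=\min(F_i,F_j)$. Since $F_i$ and $F_j$ have the same integral,
\[
  \int(F_j-G)\,d\lambda=\tfrac12\|F_i-F_j\|_1\le\lambda(A)/16 .
\]
For a dyadic interval $I\subset[0,2^m)$ of length $2^j$, write $w_I(y)$ for the value of $F_j(x,y)$ when $x\in I$, and put $a_I=\int_1^2w_I(y)\,dy$. Then $\sum_Ia_I|I|=\lambda(A)$. The intervals with $a_I<\eta/2$ contribute at most half of this sum. Hence there is an interval $I$ for which $a=a_I$ satisfies
\begin{equation}\label{eq:good}
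  a\ge\eta/2,\qquad\int_{I\times[1,2]}(F_j-G)\,d\lambda\le\tfrac18a|I| .
\end{equation}
Let $w$, $g$ and $p$ be the functions that equal $F_j$, $G$ and $FG/F_i$, respectively, on $I\times[1,2]$ and vanish elsewhere. Here $FG/F_i$ means $0$ where $F_i=0$.

Because $\psi\le2s(r)\le|I|/2$, we have
\[
  \Lambda(w,w)=\int_1^2\!\!\int_1^2w_I(y)w_I(y')\bigl(|I|-\psi(y,y')\bigr)\,dy\,dy'\ge\tfrac12a^2|I| .
\]
Moreover $0\le g(x,y)\le w(x,y)\le w_I(y)$ for all $x$. Together with \eqref{eq:good} this gives
\[
  \Lambda(w,w)-\Lambda(g,g)=\Lambda(w-g,w)+\Lambda(g,w-g)\le2a\|w-g\|_1\le\tfrac14a^2|I| .
\]
Thus $\Lambda(g,g)\ge\frac14a^2|I|$.

On the other hand $0\le p\le F$, and $A$ avoids $r$. So $\Lambda(p,p)=0$. For fixed $y$, both $G$ and $F_i$ are constant on each dyadic interval of length $2^i$, and therefore the mean of $p(\cdot,y)$ over such an interval is the value of $g$ there. Hence Lemma~\ref{lem:smooth} applies to $u=g-p$. The functions $g$ and $p$ take values in $[0,1]$ and have integral at most $a|I|$. So their $L^2$ norms are at most $(a|I|)^{1/2}$, and that of $u$ is at most twice as large. As $2^i<8\cdot2^{-W}s(r)$, we obtain
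\[
  \tfrac14a^2|I|\le\Lambda(g,g)=\Lambda(u,g)+\Lambda(p,u)\le4C_0\,(8\cdot2^{-W})^{1/5}\,a|I| .
\]
With $a\ge\eta/2$ this yields $\eta\le64C_0\,2^{-W/5}$. Since $\eta\le\frac18$ and $W\ge C_1\log(1/\eta)$, this is false if $C_1$ is large enough.
\end{proof}

\subsection{The maximum density in the plane}\label{sub:plane}

Each change found in Lemma~\ref{lem:change} uses up a fixed amount of entropy, and only $\log(1/\eta)$ is available in total.

\begin{lemma}\label{lem:slab}
Let $D\subset[r_0,\infty)$ be finite, and let $X>0$ satisfy $s(r)\le X$ for all $r\in D$. If a measurable set $A\subset[0,X]\times[1,2]$ avoids $D$, then $\lambda(A)\le16Xe^{-c\,h(D)}$.
\end{lemma}
\begin{proof}
We may assume that $D\neq\emptyset$ and that $A$ is a Borel set of positive measure. Choose $m\in\mathbb Z$ with $8X\le2^m<16X$. Put $\eta=2^{-m}\lambda(A)\le\frac18$ and $W=\lceil C_1\log(1/\eta)\rceil$. For $j\le m$ define
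\[
  H_j=\frac1{\lambda(A)}\int F_j\log F_j\,d\lambda .
\]
Then $H_j\le0$, because $0\le F_j\le1$. Jensen's inequality on the rectangle $[0,2^m)\times[1,2]$ gives $H_m\ge\log\eta$. For $i<j$ we have $\int F_i\log F_j\,d\lambda=\int F_j\log F_j\,d\lambda$. Pinsker's inequality states that $\int P\log(P/Q)\ge\frac12\|P-Q\|_1^2$ for probability densities $P$ and $Q$, see e.g.\ \cite[Lemma 2.5]{Tsybakov}. It gives
\begin{equation}\label{eq:pinsker}
  H_i-H_j=\frac1{\lambda(A)}\int F_i\log\frac{F_i}{F_j}\,d\lambda
  \ge\frac12\left(\frac{\|F_i-F_j\|_1}{\lambda(A)}\right)^2 .
\end{equation}
In particular $H_j$ is non-increasing in $j$.

Let $D'\subset D$ be a maximal subset whose elements differ by at least $2W$. For $r\in D'$ let $j(r)$ be the least integer with $2^{j(r)}\ge4s(r)$. Then $j(r)\le m$. By \eqref{eq:s}, any two of the numbers $j(r)$ differ by at least $W$. Lemma~\ref{lem:change} and \eqref{eq:pinsker} give $H_{j(r)-W}-H_{j(r)}\ge\frac1{128}$ for each $r\in D'$. The ranges $[j(r)-W,j(r)]$ have disjoint interiors, so summing over $D'$ yields
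\[
  |D'|\le128\log(1/\eta).
\]
By maximality, $D$ is covered by $|D'|$ intervals of length $4W$. Hence $h(D)\le\max(|D'|,4W)\le C\log(1/\eta)$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:plane}
There are absolute constants $c,C>0$ such that
\[
  e^{-14\,h(D)}\le m_2(R,D)\le Ce^{-c\,h(D)}
\]
for every $R\ge2$ and every non-empty separated set $D\subset[1,2R]$.
\end{theorem}
\begin{proof}
Write $h=h(D)$ and $\delta=e^{-h/2}/64$. By Lemma~\ref{lem:layers}(i), $B_R$ contains a copy of $[-e^R/4,e^R/4]\times[1,e^\delta]$, whose area is $\frac12e^R(1-e^{-\delta})\ge\frac14\delta e^R$. Lemma~\ref{lem:strip} with $b=\ell=h$ splits this set into $512^h$ Borel sets that avoid $D$. The largest of them shows that
\[
  m_2(R,D)\ge\frac{\delta}{4\pi}\,512^{-h}\ge e^{-14h}.
\]

Conversely, let $A\subset B_R$ be measurable and avoid $D$. Take the sets $L_j$ from Lemma~\ref{lem:layers}(ii), and put $D_j=\{r\in D:r_0\le r\le2R-j\}$. Then $s(r)\le e^{R-j/2}\le X_j$ for all $r\in D_j$. Since $D$ is separated, $|D\setminus D_j|\le r_0+j$, and so $h(D_j)\ge h-r_0-j$. Hyperbolic area is at most Lebesgue measure in the region $y\ge1$. Hence Lemma~\ref{lem:slab}, in which we may assume $c\le\frac14$, gives
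\[
  \vol(A)\le\sum_{j\ge0}48\cdot2^{-j/2}e^R\,e^{-c(h-r_0-j)}\le Ce^{R}e^{-ch}. \qedhere
\]
\end{proof}

Taking $D=\{1,\dots,\lfloor2R\rfloor\}$ and using \eqref{eq:h}, we obtain our main result.

\begin{corollary}\label{cor:main}
$e^{R-C\sqrt R}\le M_2(R)\le e^{R-c\sqrt R}$ for all sufficiently large $R$.
\end{corollary}

\noindent\textbf{Remark.} The same estimates hold if only the odd integers are excluded, or only the perfect squares, because $h(D)$ still has order $\sqrt R$. Theorem~\ref{thm:plane} also shows that a subset of $B_R$ of relative density $\eta$ misses at most $O(\log^2(2/\eta))$ elements of any separated subset of $[1,2R]$, and that this order is attained.

\subsection{Sets and colourings of the whole plane}\label{sub:whole}

The lower bound in Corollary~\ref{cor:main} can be achieved by one set for all radii. As in \cite{KM}, we place small clusters so that the distances between different clusters are close to half-integers.

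\begin{theorem}\label{thm:single}
There is an open set $A\subset\HH^2$ in which no distance is a positive integer, and which satisfies $\vol(A\cap B_R)\ge e^{R-C\sqrt R}$ for all sufficiently large $R$.
\end{theorem}
\begin{proof}
For $i\ge1$ put $x_i=e^{-5i}$, $y_i=e^{-i^2-1/4}$ and $\delta_i=e^{-i}/64$, and let
\[
  Q_i=(x_i,\,1.01x_i)\times(y_i,\,y_ie^{\delta_i}).
\]
By \eqref{eq:ball} we have $Q_i\subset B_{i^2+1}$. The area of $Q_i$ is at least $\delta_ie^{i^2-5i}/200$. Dilate $Q_i$ by $1/y_i$ and apply Lemma~\ref{lem:strip} with $D=\{1,\dots,2i^2+2\}$ and $b=\ell=2i$. The interior of the largest colour class gives an open set $A_i\subset Q_i$ without integral distances, of area at least $e^{i^2-Ci}$.

Now let $i<j$, and let $\rho$ be the distance between $(x,y)\in Q_i$ and $(x',y')\in Q_j$. Then $0.99\le|x-x'|/x_i\le1.01$. As $i\to\infty$ we have $y,y'=o(x_i)$, so \eqref{eq:dist} gives
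\[
  \rho=2\log|x-x'|-\log(yy')+o(1),
\]
uniformly in $j$ and in the two points. Also $0\le\log\bigl(yy'/(y_iy_j)\bigr)\le\frac1{32}$. Hence there is $i_0$ such that, for $j>i\ge i_0$, the distance $\rho$ is within $\frac1{10}$ of
\[
  2\log x_i-\log(y_iy_j)=i^2+j^2-10i+\tfrac12 .
\]
Therefore $A=\bigcup_{i\ge i_0}A_i$ has no integral distance. Given a large $R$, take the largest $i$ with $i^2+1\le R$. Then $A_i\subset B_R$ and $i^2-Ci\ge R-O(\sqrt R)$.
\end{proof}

Let $\chi(n)$ be the least number of measurable sets that cover $\HH^2$ and each avoid $\{1,\dots,n\}$. We bound it from above by stacking horocyclic strips, as is done for a single distance in \cite{Kloeckner,PP}.

\begin{theorem}\label{thm:colour}
$e^{c\sqrt n}\le\chi(n)\le e^{C\sqrt n}$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Put $D=\{1,\dots,n\}$ and $h=h(D)$. We have $\chi(n)\ge1/m_2(n/2,D)$, so the lower bound follows from Theorem~\ref{thm:plane} and \eqref{eq:h}.

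For the upper bound let $\delta=e^{-h/2}/64$. By Lemma~\ref{lem:strip}, each strip $e^{i\delta}\le y<e^{(i+1)\delta}$ with $i\in\mathbb Z$ can be coloured with $512^h$ colours. Let $K=\lceil n/\delta\rceil+2$. Two strips whose indices differ by at least $K$ are more than $n$ apart, so $K$ disjoint palettes suffice. The number of colours is $K\cdot512^h\le e^{C\sqrt n}$.
\end{proof}

\subsection{Higher dimensions}\label{sub:higher}

For $d\ge3$ the horospheres have dimension at least two, and each of them already forces an exponential loss. The next lemma is a variant of the linear programming bound of Oliveira and Vallentin \cite{OV}. We use geometric weights so that the ratio between consecutive distances can be fixed.

\begin{lemma}\label{lem:euclid}
Let $d\ge3$, and let $0<t_1<\dots<t_n\le2X$ satisfy $t_{i+1}\ge\sqrt e\,t_i$. If a measurable set $E\subset[0,X]^{d-1}$ avoids the Euclidean distances $t_1,\dots,t_n$, then $\lambda(E)\le CX^{d-1}e^{-cn}$.
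\end{lemma}
\begin{proof}
Let $\Omega(|\xi|)$ be the Fourier transform of the uniform probability measure on the unit sphere of $\RR^{d-1}$. The function $\Omega$ is real, and $|\Omega|\le1$. It satisfies $|\Omega(u)|\le Cu^{-1/2}$, see \cite[Chapter VIII]{Stein}. Choose $u_0>0$ such that $\Omega\ge\frac34$ on $[0,u_0]$. After passing to every $N$th term, with $N$ depending only on $d$, we may assume that $t_{i+1}\ge Qt_i$ for a large constant $Q=Q(d)$. Put $\beta=\frac32$ and
\[
  \Gamma(u)=\tfrac94+\sum_{i=1}^n\beta^i\,\Omega(t_iu).
\]
If $t_nu\le u_0$, then $\Gamma(u)\ge\frac34\beta^n$. Otherwise let $k$ be the least index with $t_ku>u_0$. For $Q$ large enough,
\[
  \Gamma(u)\ge\tfrac94+\tfrac34\sum_{i=1}^{k-1}\beta^i-\beta^k-C\sum_{i>k}\beta^i(u_0Q^{i-k})^{-1/2}
  \ge\tfrac32\beta^k-\beta^k-\tfrac12\beta^k=0 .
\]

The integral $\int\Omega(t_i|\xi|)\,|\widehat{1_E}(\xi)|^2\,d\xi$ is the mean of $\lambda(E\cap(E+t_i\omega))$ over unit vectors $\omega$, so it vanishes. If $u_1\le u_0/2$ is a small enough constant, then $|\widehat{1_E}(\xi)|\ge\lambda(E)/2$ for $|\xi|\le u_1/X$. Hence
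\[
  \tfrac94\lambda(E)=\int\Gamma(|\xi|)\,|\widehat{1_E}(\xi)|^2\,d\xi\ge c\,\beta^n\lambda(E)^2X^{-(d-1)} . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:higher}
Let $d\ge3$. There are constants $c,C>0$, depending only on $d$, such that
\[
  e^{-C|D|}\le m_d(R,D)\le Ce^{-c|D|}
\]
for every $R\ge2$ and every non-empty separated set $D\subset[1,2R]$. In particular $M_d(R)=O\bigl(e^{(d-1-c)R}\bigr)$.
\end{theorem}
\begin{proof}
Let $A\subset B_R$ be measurable and avoid $D$. Move $A\cap L_j$ into $[0,X_j]^{d-1}\times[1,2]$ as in Lemma~\ref{lem:layers}(ii). By \eqref{eq:dist}, its slice at height $y$ avoids the Euclidean distances $y\,s(r)$ for $r\in D$. At least $|D|-j$ of these are at most $2X_j$, and consecutive ones have ratio at least $\sqrt e$. Lemma~\ref{lem:euclid} and Fubini's theorem give
\[
  \vol(A\cap L_j)\le CX_j^{d-1}e^{-c(|D|-j)}.
\]
We may assume $c\le\frac14$. Summing over $j$ then proves the upper bound.

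For the lower bound consider $\{|x|\le e^R/4\}\times[1,e^{1/40}]$. By Lemma~\ref{lem:layers}(i), a copy of this set fills a fixed proportion of $B_R$. By Lemma~\ref{lem:thin}(i), two of its points at distance $r\in D$ satisfy $0.9\le|x-x'|/s(r)\le1.1$. Tile $\RR^{d-1}$ by cubes of side $s(r)/(2\sqrt d)$, and colour the cubes periodically with period $q=\lceil3\sqrt d\rceil+1$ in each coordinate. If $x$ and $x'$ have the same colour, then $|x-x'|\le s(r)/2$ or $|x-x'|\ge3s(r)/2$. The product of these colourings over all $r\in D$ has $q^{(d-1)|D|}$ classes, and each class avoids $D$. The largest class has the required density.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A subset of a hyperbolic disc of radius $R$ without integral distances can have relative density $\exp(-\Theta(\sqrt R))$, and no more. For an arbitrary separated set of excluded distances the density is $\exp(-\Theta(h(D)))$ in the plane and $\exp(-\Theta(|D|))$ in higher dimensions. The plane is exceptional because a horocycle is one-dimensional, so that a single frequency can remove a whole block of distances.

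Our upper and lower bounds differ in the constants that appear in the exponents. We do not know whether $(R-\log M_2(R))/\sqrt R$ converges. For $d\ge3$ we have shown that the exponential growth rate of $M_d(R)$ is strictly smaller than $d-1$, but we have not determined it.

\appendix
\section{Appendix: proof of Lemma~\ref{lem:smooth}}

We use the standard $TT^*$ argument for oscillatory integral operators, see \cite{Hormander}. Write $s=s(r)$. As $r\to\infty$, the function $\psi/s$ converges to $\sqrt{yy'}$ in $C^3([1,2]^2)$. The mixed second derivative of the limit is $1/(4\sqrt{yy'})\ge\frac18$. So we can fix $r_0\ge1$ such that, for $r\ge r_0$,
\begin{equation}\label{eq:phase}
  \partial_y\partial_{y'}\psi\ge s/10,\qquad|\partial_y\partial_{y'}^2\psi|\le Cs\qquad\text{on }[1,2]^2 .
\end{equation}

For $\xi\in\RR$ let $T_\xi$ be the operator on $L^2[1,2]$ with kernel $e^{2\pi\mathrm i\xi\psi(y,y')}$. Clearly $\|T_\xi\|\le1$. The kernel of $T_\xi T_\xi^*$ is
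\[
  K(y_1,y_2)=\int_1^2e^{2\pi\mathrm i\xi\Phi(y')}\,dy',\qquad\Phi(y')=\psi(y_1,y')-\psi(y_2,y').
\]
By \eqref{eq:phase} we have $|\Phi'|\ge s|y_1-y_2|/10$ and $|\Phi''|\le Cs|y_1-y_2|$. One integration by parts gives $|K|\le C(|\xi|s|y_1-y_2|)^{-1}$. Since also $|K|\le1$, it follows that $|K|\le C(|\xi|s|y_1-y_2|)^{-1/2}$. Schur's test now yields
\begin{equation}\label{eq:T}
  \|T_\xi\|\le C(|\xi|s)^{-1/4}.
\end{equation}

Let $\hat u(\xi,y)$ denote the Fourier transform in $x$. By Plancherel's theorem, both $|\Lambda(u,v)|$ and $|\Lambda(v,u)|$ are at most
\begin{equation}\label{eq:planch}
  \int_\RR\|T_\xi\|\,\|\hat u(\xi,\cdot)\|_{L^2[1,2]}\,\|\hat v(\xi,\cdot)\|_{L^2[1,2]}\,d\xi .
\end{equation}
Put $U(x,y)=\int_{-\infty}^xu(t,y)\,dt$. By hypothesis $U(\cdot,y)$ vanishes at all multiples of $2^i$. The Cauchy--Schwarz inequality on each dyadic interval of length $2^i$ therefore gives $\|U\|_2\le2^i\|u\|_2$. Moreover $|\hat u|=2\pi|\xi|\,|\hat U|$.

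Split the integral \eqref{eq:planch} at $|\xi|=\Xi$. For $|\xi|\le\Xi$ we use $\|T_\xi\|\le1$ and the bound for $U$, and for $|\xi|>\Xi$ we use \eqref{eq:T}. By Cauchy--Schwarz and Plancherel, \eqref{eq:planch} is at most
\[
  \bigl(2\pi\,2^i\,\Xi+C(\Xi s)^{-1/4}\bigr)\|u\|_2\|v\|_2 .
\]
For $\Xi=2^{-4i/5}s^{-1/5}$, both terms in the bracket are constant multiples of $(2^i/s)^{1/5}$. This proves the lemma. \qed

\end{document}
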